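\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[A Liouville theorem and wing-like flows]{A Liouville theorem and the nonexistence of wing-like mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Haslhofer and Hershkovits determined the possible blowdowns of ancient noncollapsed mean curvature flows in $\R^4$, and showed in particular that wedges do not occur. We give a short proof of their theorem. It rests on a Liouville theorem: on a nonflat ancient noncollapsed flow, every bounded nonnegative solution of the linearized equation is a constant multiple of the mean curvature. The proof uses one explicit barrier and the classical parabolic Harnack inequality, and needs no spectral analysis. It works in all dimensions, and also gives a direct proof that noncompact strictly convex ancient noncollapsed flows are translators.
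\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Singularities of mean-convex mean curvature flow are modelled on ancient noncollapsed flows \cite{White_size,White_nature,Andrews,HK}. A mean-convex flow $M_t=\partial K_t\subset\R^{n+1}$ is called \emph{ancient} if it is defined on an interval $(-\infty,T)$. It is called \emph{noncollapsed} if, for some $\alpha>0$, it is touched at each point from the inside and from the outside by balls of radius $\alpha/H$. In $\R^3$ these flows were classified by Brendle-Choi \cite{BC} and Angenent-Daskalopoulos-Sesum \cite{ADS}.

A first question in higher dimensions is what the time slices look like at spatial infinity. Among collapsed convex flows there are translators asymptotic to a wedge, that is, to a two-dimensional convex cone of opening angle less than $\pi$ \cite{Wang,HIMW}. Choi-Haslhofer-Hershkovits \cite{CHH} proved that no noncollapsed flow in $\R^4$ has this wing-like shape. Their proof expands the renormalized flow over the cylinder $\R^2\times S^1$, and treats separately the cases where the neutral and the unstable eigenfunctions dominate. Du-Haslhofer \cite{DH} extended this method to higher dimensions.

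The theorem of \cite{CHH} is now also contained in the classification of ancient noncollapsed flows in $\R^4$, completed by Choi-Haslhofer \cite{CH_R4}, and in the classification of ancient asymptotically cylindrical flows by Bamler-Lai \cite{BL1,BL2}. Recently, Choi-Haslhofer \cite{CH_fast} gave a shorter argument for two of the three cases of the latter classification, starting from the expansions in \cite{DH} and related work. All these approaches rely on a fine analysis of the convergence to the cylinder as $t\to-\infty$. The purpose of this paper is to show that the blowdown can be found without any such analysis.

\subsection{Main results}

Ancient noncollapsed flows are convex \cite{HK}, so the following limit exists.

\begin{definition}[blowdown]
For $t<T$, the \emph{blowdown} of $K_t$ is the convex cone
\begin{equation}
\check K_t:=\lim_{\lambda\to0}\lambda K_t.
\end{equation}
\end{definition}

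We give a new proof of the main theorem of \cite{CHH}.

\begin{theorem}[blowdown in $\R^4$]\label{thm_main}
The blowdown of an ancient noncollapsed mean curvature flow $M_t=\partial K_t$ in $\R^4$ does not depend on $t$, and one of the following holds:
\begin{itemize}
\item it is a point, and the flow is compact;
\item it is a halfline;
\item it is a line, and the flow is $\R\times S^2$ or $\R$ times the $2$-dimensional ancient oval;
\item it is a $2$-dimensional halfplane, and the flow is $\R$ times the $2$-dimensional bowl;
\item it is a $2$-dimensional plane, and the flow is $\R^2\times S^1$;
\item the flow is a static $\R^3$, so that $M_t$ blows down to a hyperplane (and $K_t$ to a halfspace).
\end{itemize}
\end{theorem}

\begin{corollary}[no wings]
The blowdown of an ancient noncollapsed flow in $\R^4$ is never a wedge. In particular, there is no noncollapsed wing-like translator in $\R^4$.
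\end{corollary}

We deduce Theorem \ref{thm_main} from a statement that holds in every dimension. We call a flow \emph{nonflat} if it is not a static hyperplane.

\begin{theorem}[blowdown in all dimensions]\label{thm_all}
Let $M_t=\partial K_t$ be a nonflat ancient noncollapsed flow in $\R^{n+1}$. After a rotation we have $K_t=\R^j\times N_t$ for some $0\leq j\leq n-1$, and one of the following holds for all $t<T$:
\begin{enumerate}
\item[(a)] $N_t$ is compact, and $\check K_t=\R^j\times\{0\}$;
\item[(b)] $N_t$ translates with a constant velocity $v\neq0$, and $\check K_t=\R^j\times\{\lambda v:\lambda\geq0\}$.
\end{enumerate}
\end{theorem}

In particular, every noncompact strictly convex ancient noncollapsed flow is a translator. This was proved in \cite{BC,BC2} for uniformly two-convex flows, in \cite{CH_R4} for flows in $\R^4$, and in \cite{BL2} in general. Theorem \ref{thm_all} follows from the classification in \cite{BL2}, so what is new here is its proof.

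\subsection{Outline and further results}

A \emph{Jacobi field} is a smooth solution, defined along the whole flow, of
\begin{equation}\label{eq_jacobi}
\partial_tw=\Delta w+|A|^2w.
\end{equation}
The standard examples are the mean curvature $H$ and the functions $\langle v,\nu\rangle$, where $v\in\R^{n+1}$ and $\nu$ is the outward unit normal. Our main tool is the following.

\begin{theorem}[Liouville theorem]\label{thm_liouville}
Let $w$ be a Jacobi field on a nonflat ancient noncollapsed flow in $\R^{n+1}$, with $|w|\leq C(1+|x|)H$ for some $C<\infty$. If there is a time $t_0<T$ such that $w\geq0$ for $t\leq t_0$, then $w$ is a constant multiple of $H$ on the whole flow.
\end{theorem}

The growth condition holds for every bounded $w$. A vector $v$ lies in the blowdown exactly when the Jacobi field $-\langle v,\nu\rangle$ is nonnegative. By Theorem \ref{thm_liouville}, each such $v$ is therefore either a splitting direction or a direction of translation. For a wedge, two independent vectors would give proportional Jacobi fields. Some linear combination of them would then be a splitting direction, although a wedge contains no line.

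In Section \ref{sec_coarse}, we recall three facts from the general theory of Haslhofer-Kleiner \cite{HK}, and deduce that $1/H$ grows at most linearly.

In Section \ref{sec_barrier}, we consider the quotient $f=w/H$, which solves the heat equation with drift $2\nabla H/H$. This drift has size $O(H)$, and so can be large in the cap regions, far from the part of the flow that is close to a cylinder. The key observation is that $1/H$ is a subsolution of the same equation, with a gain of $H/n$. This gain absorbs the drift and yields a global barrier comparable to $1+|x|^2$. No description of the caps is needed.

In Section \ref{sec_liouville}, we prove Theorem \ref{thm_liouville}. The Harnack inequality controls $f$ on the cylindrical region $|x|\leq R|t|^{1/2}$, and the barrier shows that the rest of the flow has little influence.

In Section \ref{sec_conclusion}, we deduce Theorems \ref{thm_all} and \ref{thm_main}. Classification results for curves and surfaces are used only to name the factor $N_t$ when the flow splits off a line. They play no role in excluding wedges.

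Several ingredients have precedents. The maximum principle for a Jacobi field divided by $H$ is used in \cite{Haslhofer_bowl,BC}, and the ratio $-\langle v,\nu\rangle/H$ is estimated in \cite{CH_R4} in order to prove selfsimilarity. Lotay-Schulze-Sz\'ekelyhidi \cite{LSS} detect translators of Lagrangian mean curvature flow by finding a linear relation between ancient solutions of the heat equation. Combining a Lyapunov function with a local Harnack inequality is the scheme of Harris' ergodic theorem, see \cite{HM}. We have not found the barrier or Theorem \ref{thm_liouville} in the literature.

\section{Coarse properties of the flow}\label{sec_coarse}

Let $M_t=\partial K_t\subset\R^{n+1}$, $t<T\leq\infty$, be a smooth, properly embedded, nonflat ancient $\alpha$-noncollapsed flow. As in \cite{CHH}, we only consider times before extinction. We write $\M=\{(x,t):x\in M_t,\ t<T\}$ for the space-time track. The operators $\nabla$ and $\Delta$ are those of $M_t$, and $\partial_t$ is the derivative along the normal trajectories $\partial_tx=-H\nu$.

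The following facts are the curvature estimate, the convexity estimate and the structure theorem for ancient solutions from \cite[Theorems 1.8, 1.10 and 1.14]{HK}. Part (iii) also uses Huisken's monotonicity formula \cite{Huisken}.

\begin{theorem}[Haslhofer-Kleiner]\label{thm_HK}
A flow as above has the following properties.
\begin{enumerate}
\item[(i)] Each $K_t$ is convex, and $H>0$.
\item[(ii)] We have $|\nabla H|\leq C_0H^2$, where $C_0=C_0(n,\alpha)<\infty$.
\item[(iii)] Every sequence $r_i\to\infty$ has a subsequence along which the flows $r_i^{-1}K_{r_i^2t}$ converge, locally smoothly for $t<0$, to a rotation of the solid shrinking cylinder
\begin{equation}
\R^k\times D^{n+1-k}\big(\sqrt{2(n-k)|t|}\big)
\end{equation}
for some $0\leq k\leq n-1$.
\end{enumerate}
\end{theorem}

By (i), the sets $K_t$ decrease in time, and $H^2/n\leq|A|^2\leq H^2$. We will not need uniqueness of the limit in (iii), nor any rate of convergence. Set
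\begin{equation}
s=s(x):=\sqrt{1+|x|^2}.
\end{equation}

\begin{lemma}[coarse bounds]\label{lem_coarse}
After a parabolic rescaling about the space-time origin, every $(x,t)\in\M$ satisfies
\begin{equation}\label{eq_coarse}
t>-s^2\qquad\text{and}\qquad\frac1H\leq\frac{2n}{\alpha}\,s.
\end{equation}
In particular, the original flow satisfies $1/H\leq C(1+|x|)$ for some $C<\infty$.
\end{lemma}

\begin{proof}
At time $-1$, the cylinders in Theorem \ref{thm_HK}(iii) have radius strictly between $1$ and $2n$. Hence, for all sufficiently large $r$, we have $B_r(0)\subset\operatorname{int}K_{-r^2}$, and $K_{-r^2}\cap\bar B_{(4n+1)r}(0)$ contains no ball of radius $2nr$. After rescaling, this holds for all $r\geq1$.

Given $(x,t)\in\M$, take $r=s(x)$. Then $x$ is an interior point of $K_{-r^2}$ and a boundary point of $K_t$. Thus $t>-r^2$ and $K_t\subseteq K_{-r^2}$. If $\alpha/H(x,t)\geq2nr$, then by noncollapsing $K_t$ contains a closed ball of radius $2nr$ passing through $x$. This ball lies in $K_{-r^2}\cap\bar B_{(4n+1)r}(0)$, which is impossible.
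\end{proof}

\section{The barrier}\label{sec_barrier}

Throughout this section we assume that $T>0$ and that \eqref{eq_coarse} holds. Consider the operator
\begin{equation}
\Box f:=\partial_tf-\Delta f-2\Big\langle\frac{\nabla H}{H},\nabla f\Big\rangle.
\end{equation}
Since $H$ solves \eqref{eq_jacobi}, every smooth function $w$ on $\M$ satisfies
\begin{equation}\label{eq_quotient}
\Box\Big(\frac wH\Big)=\frac1H\big(\partial_t-\Delta-|A|^2\big)w.
\end{equation}
In particular, $w$ is a Jacobi field if and only if $\Box(w/H)=0$.

\begin{proposition}[barrier]\label{prop_barrier}
Let $\Lambda=4nC_0$. There is a constant $C_1=C_1(n,\alpha)<\infty$ such that the function
\begin{equation}
V:=s^2+\Big(s-\frac\Lambda H\Big)^2
\end{equation}
satisfies $s^2\leq V\leq C_1s^2$ and $\Box V>-C_1$ on $\M$.
\end{proposition}

\begin{proof}
The bounds on $V$ follow from \eqref{eq_coarse}. To estimate $\Box V$, we expand
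\begin{equation}
V=2s^2-2\Lambda\frac sH+\frac{\Lambda^2}{H^2}
\end{equation}
and treat the three terms in turn. Recall that $(\partial_t-\Delta)\varphi=-\operatorname{tr}_{TM_t}D^2\varphi$ for any smooth function $\varphi$ on $\R^{n+1}$. Together with the gradient estimate, this gives
\begin{equation}\label{eq_term1}
\Box s^2=-2n-4\Big\langle\frac{\nabla H}{H},x\Big\rangle\geq-2n-4C_0Hs.
\end{equation}
Since $s$ is convex on $\R^{n+1}$, we have $(\partial_t-\Delta)s\leq0$. So \eqref{eq_quotient} with $w=s$ gives
\begin{equation}\label{eq_term2}
\Box\Big(\frac sH\Big)\leq-\frac{|A|^2}{H}\,s\leq-\frac1nHs.
\end{equation}
Finally, \eqref{eq_quotient} with $w=1$ gives $\Box(1/H)=-|A|^2/H$, and hence
\begin{equation}\label{eq_term3}
\Box\Big(\frac1{H^2}\Big)=-2\frac{|A|^2}{H^2}-2\frac{|\nabla H|^2}{H^4}\geq-2-2C_0^2.
\end{equation}
Combining \eqref{eq_term1}, \eqref{eq_term2} and \eqref{eq_term3}, we obtain
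\begin{equation}
\Box V\geq-4n+\Big(\frac{2\Lambda}n-8C_0\Big)Hs-2\Lambda^2(1+C_0^2).
\end{equation}
The middle term vanishes by the choice of $\Lambda$. This proves the proposition.
\end{proof}

\begin{corollary}[comparison]\label{cor_comparison}
Let $f$ be a solution of $\Box f=0$ on $\M$ with $|f|\leq Cs$ for some $C<\infty$. Let $a\in\R$ and $b\geq0$, and suppose that $f\leq a+bs^2$ on $M_{t_1}$. Then
\begin{equation}\label{eq_comparison}
f\leq a+C_1b\,(s^2+t-t_1)\qquad\text{for }t_1\leq t<T.
\end{equation}
In particular, if $t_1=-r^2$ with $r>0$, then
\begin{equation}\label{eq_comparison_ball}
f\leq a+2C_1br^2\qquad\text{on }\M\cap\{s\leq r,\ t\leq0\}.
\end{equation}
\end{corollary}

\begin{proof}
Given $b'>b$, consider
\begin{equation}
g:=f-a-b'\big(V+C_1(t-t_1)\big).
\end{equation}
By Proposition \ref{prop_barrier} (barrier), we have $g<0$ on $M_{t_1}$ and $\Box g<0$ on $\M$. Moreover, $g\to-\infty$ as $|x|\to\infty$, uniformly for $t\geq t_1$.

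Suppose that $g$ is positive somewhere at a time $t_2\in(t_1,T)$. Then $g$ attains its maximum over $\M\cap\{t_1\leq t\leq t_2\}$ at a point with $t>t_1$. There $\partial_tg\geq0$, $\nabla g=0$ and $\Delta g\leq0$, which contradicts $\Box g<0$. Thus $g\leq0$ for $t\geq t_1$, and letting $b'\to b$ gives \eqref{eq_comparison}.

By \eqref{eq_coarse}, every point of $\M$ with $s\leq r$ has $t>-r^2$. So \eqref{eq_comparison_ball} follows from \eqref{eq_comparison}.
\end{proof}

\section{The Liouville theorem}\label{sec_liouville}

In this section, we prove Theorem \ref{thm_liouville}. Its statement is invariant under time translation and parabolic rescaling. We can therefore assume that $t_0=0$ and that \eqref{eq_coarse} holds. Fix
\begin{equation}
R:=\max\{4C_1,2n\},
\end{equation}
and set
\begin{equation}
\M_-:=\M\cap\{t\leq0\},\qquad\Sigma_r:=M_{-r^2}\cap\{s\leq Rr\}.
\end{equation}
The sets $\Sigma_r$ are compact. By Theorem \ref{thm_HK}(iii), they are nonempty for large $r$.

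\begin{lemma}[Harnack inequality]\label{lem_harnack}
Let $f\geq0$ be a solution of $\Box f=0$ on $\M_-$. Then there is a constant $C_2<\infty$ such that, for all sufficiently large $r$,
\begin{equation}
\max_{\Sigma_{2r}}f\leq C_2\min_{\Sigma_r}f.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $r_i\to\infty$ with $\max_{\Sigma_{2r_i}}f>i\min_{\Sigma_{r_i}}f$. After passing to a subsequence, the flows $r_i^{-1}M_{r_i^2t}$ converge to a shrinking cylinder as in Theorem \ref{thm_HK}(iii). For $t\in[-5,-\frac12]$ and large $i$, we can thus parametrize a part of the rescaled flow, containing all its points in $\bar B_{2R}(0)$, as a normal graph over the cylinder. The parameter domain is $\Omega=B^k_{3R}\times S^{n-k}$, which is connected since $k\leq n-1$.

The equation $\Box f=0$ is scale invariant, and the mean curvature of the rescaled flows converges smoothly to a positive function of time. Hence the functions $f(r_ix,r_i^2t)$ solve linear parabolic equations on $\Omega\times[-5,-\frac12]$, whose coefficients converge smoothly to those of the heat equation on the shrinking cylinder. The rescaled sets $\Sigma_{2r_i}$ and $\Sigma_{r_i}$ lie over a fixed compact set $\Omega'\subset\Omega$, at the times $-4$ and $-1$ respectively.

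By the parabolic Harnack inequality (see e.g.\ \cite[Chapter VII]{Lieberman}), nonnegative solutions $u$ of these equations satisfy
\begin{equation}
\max_{\Omega'}u(\cdot,-4)\leq C\min_{\Omega'}u(\cdot,-1).
\end{equation}
Here $C$ depends only on $\Omega$, $\Omega'$, the ellipticity and the bounds for the coefficients, and so is independent of $i$. This is a contradiction for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_liouville}]
Let $c:=\inf_{\M_-}w/H\geq0$ and $f:=w/H-c$. Then $\Box f=0$ and $|f|\leq Cs$ on $\M$, and $\inf_{\M_-}f=0$. We have to show that $f$ vanishes identically.

\medskip
\noindent\emph{Step 1: $f$ is small on $\Sigma_r$ for large $r$.}
Let $\mu(r):=\min_{\Sigma_r}f\geq0$. Since $f\geq\mu(r)$ on $\Sigma_r$, while $f\geq0$ and $s>Rr$ on the rest of $M_{-r^2}$, we have
\begin{equation}
-f\leq-\mu(r)+\frac{\mu(r)}{R^2r^2}\,s^2\qquad\text{on }M_{-r^2}.
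\end{equation}
Applying \eqref{eq_comparison_ball} to $-f$, we infer that
\begin{equation}
f\geq\Big(1-\frac{2C_1}{R^2}\Big)\mu(r)\geq\frac12\mu(r)\qquad\text{on }\M_-\cap\{s\leq r\}.
\end{equation}
These sets exhaust $\M_-$ as $r\to\infty$, and $\inf_{\M_-}f=0$. Hence $\mu(r)\to0$. By Lemma \ref{lem_harnack} (Harnack inequality), it follows that
\begin{equation}\label{eq_small}
\lim_{r\to\infty}\max_{\Sigma_r}f=0.
\end{equation}

\medskip
\noindent\emph{Step 2: $f$ vanishes on $\M_-$.}
Given $\eps>0$, by \eqref{eq_small} there is an $r_\eps\geq1$ such that $f\leq\eps$ on $\Sigma_r$ for all $r\geq r_\eps$. Since $f\leq Cs$, the number
\begin{equation}
\sigma:=\sup_{\M_-}\frac{(f-\eps)_+}{\max\{s,r_\eps\}}
\end{equation}
is finite. Let $r\geq r_\eps$. On $M_{-r^2}\setminus\Sigma_r$ we have $s>Rr\geq r_\eps$, and so $f-\eps\leq\sigma s\leq\sigma s^2/(Rr)$ there. On $\Sigma_r$ we have $f\leq\eps$. Thus
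\begin{equation}
f\leq\eps+\frac{\sigma}{Rr}\,s^2\qquad\text{on }M_{-r^2},
\end{equation}
and \eqref{eq_comparison_ball} yields
\begin{equation}
f\leq\eps+\frac{2C_1}R\,\sigma r\leq\eps+\frac12\sigma r\qquad\text{on }\M_-\cap\{s\leq r\}.
\end{equation}
At any given point $(x,t)\in\M_-$ we can use this with $r=\max\{s(x),r_\eps\}$. This shows that $\sigma\leq\sigma/2$, so $\sigma=0$. In other words, $f\leq\eps$ on $\M_-$. Since $\eps>0$ was arbitrary, $f=0$ on $\M_-$.

\medskip
Finally, applying \eqref{eq_comparison} to $\pm f$, with $t_1=0$ and $a=b=0$, gives $f=0$ for $0\leq t<T$ as well. This proves the theorem.
\end{proof}

\begin{remark}[necessity of the hypotheses]
On a shrinking cylinder containing the $x_1$-direction, both $x_1H$ and $e^{x_1+t}H$ are Jacobi fields. So neither the sign condition nor the growth condition can be omitted.
\end{remark}

\section{Conclusion}\label{sec_conclusion}

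It remains to translate Theorem \ref{thm_liouville} into a statement about the blowdown. Fix $p\in K_t$. By convexity, the sets $\lambda(K_t-p)$ decrease as $\lambda\to0$ to the set of all $v$ such that $p+\ell v\in K_t$ for every $\ell\geq0$. Since $\lambda p\to0$, this set is $\check K_t$. As $K_t$ is the intersection of its supporting halfspaces, it follows that
\begin{equation}\label{eq_normals}
\check K_t=\{v\in\R^{n+1}:\langle v,\nu\rangle\leq0\text{ on }M_t\}.
\end{equation}
Recall also that an unbounded closed convex set contains a ray.

\begin{proof}[Proof of Theorem \ref{thm_all}]
Let $W$ be the set of all $v\in\R^{n+1}$ for which there is a constant $c(v)$ with
\begin{equation}\label{eq_W}
-\langle v,\nu\rangle=c(v)H\qquad\text{on }\M.
\end{equation}
Since $H>0$, the constant is unique. Thus $W$ is a linear subspace and $c:W\to\R$ is linear. We claim that for every $t_0<T$,
\begin{equation}\label{eq_half}
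\check K_{t_0}=\{v\in W:c(v)\geq0\}.
\end{equation}
The inclusion $\supseteq$ follows from \eqref{eq_normals}. Conversely, let $v\in\check K_{t_0}$. For $t\leq t_0$ we have $K_{t_0}\subseteq K_t$, and hence $v\in\check K_t$. So by \eqref{eq_normals} the Jacobi field $w=-\langle v,\nu\rangle$ is nonnegative for $t\leq t_0$. It is bounded, so $|w|\leq C(1+|x|)H$ by Lemma \ref{lem_coarse} (coarse bounds). Theorem \ref{thm_liouville} (Liouville theorem) now gives $v\in W$ and $c(v)\geq0$. This proves \eqref{eq_half}. In particular, the blowdown does not depend on time.

Let $L=\ker c$ and $j=\dim L$. Since $L\subseteq\check K_t$, each $K_t$ is invariant under translation along $L$. Hence $K_t=L\times N_t$ with $N_t\subset L^\perp$, and $\partial N_t$ is again an ancient noncollapsed flow. Since $H>0$, we have $j\leq n-1$.

If $c=0$, then $\check K_t=L$. So $N_t$ contains no ray, and is therefore compact. This is case (a).

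If $c\neq0$, choose $v\in W\cap L^\perp$ with $c(v)=1$. By \eqref{eq_half} we have $\check K_t=L\times\{\lambda v:\lambda\geq0\}$. By \eqref{eq_W}, the normal velocity $-H-\langle v,\nu\rangle$ of the family $M_t-tv$ vanishes. So the flow translates with velocity $v$. This is case (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A static hyperplane gives the last alternative. Otherwise we apply Theorem \ref{thm_all} with $n=3$. It shows that the blowdown is independent of time, and that $K_t=\R^j\times N_t$ with $j\in\{0,1,2\}$.

If $j=0$, then either the flow is compact and the blowdown is a point, or the blowdown is a halfline.

If $j=1$, then $\partial N_t$ is a flow of surfaces in $\R^3$. In case (a) the blowdown is a line. By \cite{ADS}, a compact ancient noncollapsed flow in $\R^3$ is a round shrinking sphere or the rotationally symmetric ancient oval. In case (b) the blowdown is a halfplane. By \cite{Haslhofer_bowl} (see also \cite{Wang}), a noncollapsed translator in $\R^3$ with $H>0$ is the bowl.

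If $j=2$, then $\partial N_t$ is a flow of convex curves in $\R^2$. By Theorem \ref{thm_HK}(iii) with $n=1$, the sets $r^{-1}N_{-r^2}$ converge to a disk as $r\to\infty$. So $N_t$ is compact, and the blowdown is a plane. By \cite{DHS}, a compact convex ancient curve shortening flow is a shrinking circle or an Angenent oval. The latter stays in a fixed strip, so its rescalings cannot converge to a disk. Hence the flow is a round shrinking $\R^2\times S^1$. This concludes the proof.
\end{proof}

\end{document}
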